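\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Mor{\operatorname{Mor}}
\def\cf{\operatorname{cf}}
\newcommand{\Mod}{\mbox{-}{\rm Mod}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fC}{\mathfrak C}

\begin{document}

\title[The completeness problem on Morita rings]{The completeness problem for cotorsion pairs, \\ and model structures on Morita rings}
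\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\it 2020 Mathematics Subject Classification. Primary 16E30, 18N40; Secondary 03E35, 03E55, 16D90}

\begin{abstract} Zhang, Cui and Rong built four cotorsion pairs over a Morita ring $\Lambda=\left(\begin{smallmatrix} A & N\\ M & B\end{smallmatrix}\right)$ from one cotorsion pair over $A$ and one over $B$, and proved that completeness is inherited in special cases. We show that, for each of the four, inheritance in general is independent of ZFC, provided that a Woodin cardinal is consistent. On the one hand, the weak Vop\v enka principle implies that every cotorsion pair over every ring is complete. This also answers the general Salce problem posed by Cox. On the other hand, in a model of Eklof and Shelah all four constructions destroy completeness over a finite-dimensional algebra with $M\otimes_AN=0=N\otimes_BM$. We also weaken the known sufficient conditions in ZFC, and give necessary and sufficient conditions for Hovey triples over $A$ and $B$ to lift to $\Lambda$.

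\vskip5pt

Key words: Morita ring, complete cotorsion pair, Hovey triple, weak Vop\v enka principle, uniformization, Kronecker algebra
\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this paper is to decide whether completeness of cotorsion pairs passes from the diagonal rings of a Morita ring to the Morita ring itself.

\vskip5pt

The question matters because abelian model structures are built from complete cotorsion pairs ([Ho]). In the work of P. Zhang, J. Cui and S. Rong [ZCR], cotorsion pairs over Morita rings are constructed quite generally, but the theorems on completeness, and with them the theorems on model structures, carry strong extra hypotheses. We show that the hypotheses for completeness can all be removed under a large cardinal axiom, and that they cannot all be removed in ZFC.

\vskip5pt

The sections are the following.

\vskip5pt

1. \ Introduction

2. \ Preliminaries

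3. \ Completeness under the weak Vop\v enka principle

4. \ Completeness in ZFC

5. \ Incompleteness

6. \ Abelian model structures on Morita rings

\subsection{The completeness problem} Let $\Lambda=\left(\begin{smallmatrix} A & N\\ M & B\end{smallmatrix}\right)$ be a Morita ring with bimodule maps $\phi$ and $\psi$. Let $(\cU,\cX)$ and $(\cV,\cY)$ be cotorsion pairs in $A\Mod$ and $B\Mod$. The four constructions of [ZCR] are
\begin{align*}
\fC_1&=({}^\perp\col\cX\cY,\ \col\cX\cY), & \fC_2&=(\Delta(\cU,\cV),\ \Delta(\cU,\cV)^\perp),\\
\fC_3&=(\col\cU\cV,\ \col\cU\cV^\perp), & \fC_4&=({}^\perp\nabla(\cX,\cY),\ \nabla(\cX,\cY)).
\end{align*}
The notation is recalled in Subsection 2.2. The pairs $\fC_2$ and $\fC_4$ are considered only when $\phi=0=\psi$, and are then cotorsion pairs. The pairs $\fC_1$ and $\fC_3$ are cotorsion pairs exactly under the respective conditions
\begin{align}
&\Tor_1^A(M,\cU)=0=\Tor_1^B(N,\cV), \tag{T}\\
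&\Ext^1_A(N,\cX)=0=\Ext^1_B(M,\cY). \tag{E}
\end{align}
The {\it completeness problem} asks whether the cotorsion pair $\fC_i$ is complete whenever $(\cU,\cX)$ and $(\cV,\cY)$ are.

\vskip5pt

In [ZCR] the answer is shown to be positive for $\fC_1$ and $\fC_4$ if the given pairs are generated by sets. It is also positive for $\fC_1$ (respectively, $\fC_3$) if one given pair is the projective (respectively, injective) one and further conditions on $M$ and $N$ hold; see [ZCR, 5.1, 5.2, 5.4]. The opposite combinations are left untreated in [ZCR, Subsection 5.7]. Later criteria are due to D. Hu [Hu, Theorem 3.13], D. Liu and H. Gao [LG, Theorem 4.13], and P. Chen, Y. Qin and J. Yang [CQY, Theorem B]. Applied to $\fC_1$, they require $\phi=0=\psi$ and both of the inclusions $M\otimes_A\cU\subseteq\cY$ and $N\otimes_B\cV\subseteq\cX$. For related lifting theorems along ring homomorphisms and recollements, see [Po] and [YQ].

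\subsection{Completeness under the weak Vop\v enka principle} The weak Vop\v enka principle (WVP) is a large cardinal axiom, consistent relative to a Woodin cardinal. See Subsection 2.3.

\begin{thm}\label{in1} {\rm (Theorem \ref{wvp})} \ Assume {\rm WVP}. Then every cotorsion pair in the category of modules over any ring is complete. In particular, the completeness problem has a positive answer for all four constructions.
\end{thm}

L. Salce [Sa] asked whether all cotorsion pairs of abelian groups are complete. P. C. Eklof and S. Shelah [ES] proved that a negative answer is consistent. S. Cox [Co] obtained a positive answer, over all hereditary rings, from the full Vop\v enka principle together with diamond principles. He asked whether ZFC provides an incomplete cotorsion pair over some ring (the ``General Salce Problem'' of [Co, Section 5]). By Theorem \ref{in1} it does not, if WVP is consistent.

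\subsection{Incompleteness} The example of [ES] does not by itself settle the completeness problem, since the two given pairs have to be complete. We construct two complete cotorsion pairs over the Kronecker algebra whose cores have no uncountable cardinality in common, and couple them in a Morita ring. The construction uses a combinatorial hypothesis (U), which is consistent with ZFC by [ES].

\begin{thm}\label{in2} {\rm (Theorem \ref{incomplete})} \ Assume {\rm (U)}. There is a finite-dimensional Morita algebra, with $M\otimes_AN=0=N\otimes_BM$ and with $M$ and $N$ projective on both sides, which has the following properties.

\vskip5pt

$(1)$ \ If $(\cU,\cX)$ is the injective cotorsion pair, then for some complete hereditary $(\cV,\cY)$ neither $\fC_1$ nor $\fC_2$ is complete.

\vskip5pt

$(2)$ \ If $(\cU,\cX)$ is the projective cotorsion pair, then for some complete hereditary $(\cV,\cY)$ neither $\fC_3$ nor $\fC_4$ is complete.
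\end{thm}

Theorems \ref{in1} and \ref{in2} together give the main conclusion.

\begin{cor} Suppose that the existence of a Woodin cardinal is consistent with {\rm ZFC}. Then, for each $i=1,2,3,4$, the completeness problem for $\fC_i$ is independent of {\rm ZFC}. This remains so for hereditary cotorsion pairs over Artin algebras with $M\otimes_AN=0=N\otimes_BM$, and for the cases left open in {\rm [ZCR, Subsection 5.7]}.
\end{cor}

\subsection{Completeness in ZFC} One of the two inclusions required so far is enough, and $\phi$ and $\psi$ may be arbitrary.

\begin{thm}\label{in3} {\rm (Theorem \ref{zfc})} \ Let $(\cU,\cX)$ and $(\cV,\cY)$ be complete.

\vskip5pt

$(1)$ \ Assume {\rm (T)}. If $M\otimes_A\cU\subseteq\cY$ or $N\otimes_B\cV\subseteq\cX$, then $\fC_1$ is complete.

\vskip5pt

$(2)$ \ Assume {\rm (E)}. If $\Hom_B(M,\cY)\subseteq\cU$ or $\Hom_A(N,\cX)\subseteq\cV$, then $\fC_3$ is complete.

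\vskip5pt

$(3)$ \ If the given pairs are generated by sets, then so is each $\fC_i$ which is a cotorsion pair.
\end{thm}

Thus, if one given pair is the projective (respectively, injective) one, then $\fC_1$ (respectively, $\fC_3$) is complete as soon as it is a cotorsion pair. The other hypotheses for completeness in [ZCR, 5.2, 5.4] can be dropped. By Theorem \ref{in2}, the words ``projective'' and ``injective'' cannot be exchanged here.

\subsection{Abelian model structures on Morita rings} Theorem 7.1 of [ZCR] lifts Hovey triples to $\Lambda$ when the tensor functors send all cofibrant modules to trivially fibrant ones. The exact condition is much weaker.

\begin{thm}\label{in4} {\rm (Theorem \ref{model})} \ Let $\phi=0=\psi$, and let $(\cU',\cX,\cW_1)$ and $(\cV',\cY,\cW_2)$ be Hovey triples in $A\Mod$ and $B\Mod$. Suppose that both are cofibrantly generated, or that {\rm WVP} holds. Then $\Lambda\Mod$ has a Hovey triple with fibrant class $\col\cX\cY$ and trivial class $\col{\cW_1}{\cW_2}$ if and only if
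$$\Tor_1^A(M,\cU')=0=\Tor_1^B(N,\cV'),\quad M\otimes_A(\cU'\cap\cW_1)\subseteq\cW_2,\quad N\otimes_B(\cV'\cap\cW_2)\subseteq\cW_1.$$
\end{thm}

Theorem \ref{model} also contains the dual criterion.

\section{\bf Preliminaries}

\subsection{Cotorsion pairs} Rings are arbitrary unless stated otherwise, and modules are left modules. The symbol $\perp$ refers to $\Ext^1$, and $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$.

A pair of classes $(\cC,\cF)$ in $R\Mod$ is a {\it cotorsion pair} if $\cC={}^\perp\cF$ and $\cF=\cC^\perp$. Its {\it core} is $\cC\cap\cF$. It is {\it complete} if each module $L$ fits into exact sequences
$$0\to F\to C\to L\to0,\qquad 0\to L\to F'\to C'\to0$$
with $C,C'\in\cC$ and $F,F'\in\cF$. By Salce's lemma, it suffices that one of the two kinds of sequence exists for all $L$. The pair is {\it hereditary} if $\cC$ is closed under kernels of epimorphisms, or equivalently $\cF$ under cokernels of monomorphisms. It is {\it generated by a set} if $\cF=\mathcal S^\perp$ for a set $\mathcal S$; in [ZCR] this is called ``cogenerated''.

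A {\it Hovey triple} $(\cC,\cF,\cW)$ consists of a thick class $\cW$ and two classes such that $(\cC\cap\cW,\cF)$ and $(\cC,\cF\cap\cW)$ are complete cotorsion pairs. The three classes are called cofibrant, fibrant and trivial. The triple is {\it hereditary} if both pairs are, and {\it cofibrantly generated} if both are generated by sets.

An inverse system indexed by ordinals is {\it continuous} if its term at each limit ordinal is the inverse limit of the earlier terms.

\begin{lem}\label{known} {\rm ([ET]; [GT, Chapters 6 and 7])} \ Let $(\cC,\cF)$ be a cotorsion pair in $R\Mod$.

\vskip5pt

$(1)$ \ {\rm (Eklof's lemma)} \ A module with a transfinite filtration whose factors lie in $\cC$ belongs to $\cC$.

\vskip5pt

$(2)$ \ Let $(X_\alpha)_{\alpha\le\kappa}$ be a continuous inverse system with $X_0=0$, in which every $X_{\alpha+1}\to X_\alpha$ is surjective with kernel in $\cF$. Then $X_\kappa\in\cF$.

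\vskip5pt

$(3)$ \ Let $\nu$ be an infinite cardinal and $G,L$ modules with $|R|,|G|,|L|\le\nu$. Then $L$ embeds in a module $Y\in G^\perp$ such that $|Y|\le2^\nu$ and $Y/L$ is filtered by copies of $G$. In particular, cotorsion pairs generated by sets are complete.

\vskip5pt

$(4)$ \ {\rm (Hill's lemma)} \ Let $(\cC,\cF)$ be generated by a set. For all sufficiently large $\kappa$, each $C\in\cC$ has a family $\mathcal H$ of submodules such that: $0\in\mathcal H$ and $\mathcal H$ is closed under arbitrary sums; $H'/H\in\cC$ for $H\subseteq H'$ in $\mathcal H$; and each subset of $C$ of cardinality $\le\kappa$ lies in a member of $\mathcal H$ of cardinality $\le\kappa$.
\end{lem}

\subsection{Morita rings} Let $\Lambda=\left(\begin{smallmatrix} A & N\\ M & B\end{smallmatrix}\right)$ be the Morita ring given by bimodules $_BM_A$, $_AN_B$ and maps $\phi:M\otimes_AN\to B$, $\psi:N\otimes_BM\to A$. A $\Lambda$-module $L$ has components $L_1\in A\Mod$ and $L_2\in B\Mod$, and structure maps $f:M\otimes_AL_1\to L_2$ and $g:N\otimes_BL_2\to L_1$. We write $\col\cX\cY$ for the class of all $L$ with $L_1\in\cX$ and $L_2\in\cY$. The functor $L\mapsto L_1$ has a left adjoint ${\rm T}_A$ and a right adjoint ${\rm H}_A$, with
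$${\rm T}_AX=\col X{M\otimes_AX},\qquad {\rm H}_AX=\col X{\Hom_A(N,X)}.$$
The functors ${\rm T}_B$ and ${\rm H}_B$ are defined symmetrically. Put $\Gamma=A\times B\subseteq\Lambda$.

If $\phi=0=\psi$, then $J=M\oplus N$ is an ideal with $J^2=0$ and $\Lambda/J=\Gamma$. Let ${\rm Z}:\Gamma\Mod\to\Lambda\Mod$ be the resulting inclusion, put $L^J=\{z\in L\mid Jz=0\}$, and define
\begin{align*}
\Delta(\cU,\cV)&=\{L\mid L/JL\in\cU\times\cV,\ \text{and } J\otimes_\Gamma(L/JL)\to L\text{ is injective}\},\\
\nabla(\cX,\cY)&=\{L\mid L^J\in\cX\times\cY,\ \text{and } L\to\Hom_\Gamma(J,L^J)\text{ is surjective}\}.
\end{align*}
When $M\otimes_AN=0=N\otimes_BM$ these are the classes of [ZCR]. Namely, $L\in\Delta(\cU,\cV)$ then means that $f$ and $g$ are injective with cokernels in $\cV$ and $\cU$. Likewise $L\in\nabla(\cX,\cY)$ means that their adjoints $L_1\to\Hom_B(M,L_2)$ and $L_2\to\Hom_A(N,L_1)$ are surjective with kernels in $\cX$ and $\cY$.

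The next lemma is essentially known; see [ZCR, Section 3] and [CQY].

\begin{lem}\label{pairs} $(1)$ \ $\fC_1$ is a cotorsion pair if and only if {\rm (T)} holds. In this case $\Ext^1_\Lambda({\rm T}_AU,L)\cong\Ext^1_A(U,L_1)$ for $U\in\cU$, and similarly for ${\rm T}_B$.

\vskip5pt

$(2)$ \ $\fC_3$ is a cotorsion pair if and only if {\rm (E)} holds. In this case $\Ext^1_\Lambda(L,{\rm H}_AX)\cong\Ext^1_A(L_1,X)$ for $X\in\cX$, and similarly for ${\rm H}_B$.

\vskip5pt

$(3)$ \ Let $\phi=0=\psi$. Then $\Delta(\cU,\cV)={}^\perp{\rm Z}(\cX\times\cY)$, and $\nabla(\cX,\cY)={\rm Z}(\mathcal S)^\perp$ for every class $\mathcal S$ with $\Gamma\in\mathcal S$ and $\mathcal S^\perp=\cX\times\cY$. Hence $\fC_2$ and $\fC_4$ are cotorsion pairs, and
\begin{equation}\label{incl}
{}^\perp\col\cX\cY\subseteq\Delta(\cU,\cV),\qquad \col\cU\cV^\perp\subseteq\nabla(\cX,\cY).
\end{equation}
\end{lem}

\begin{proof} (1) Under (T), the functor ${\rm T}_A$ carries a short exact sequence $0\to\Omega\to P\to U\to0$ with $P$ projective to a sequence of the same kind. Adjunction gives the isomorphism. So $\col\cX\cY=({\rm T}_A\cU\cup{\rm T}_B\cV)^\perp$, and $\fC_1$ is a cotorsion pair. Conversely, if it is one, then the injective module $\Lambda^+$ lies in $\col\cX\cY$. Thus $M^+\in\cX$ and $N^+\in\cY$, which is (T).

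(2) The argument is dual. For the converse use $\Lambda\in\col\cU\cV$.

(3) The kernel of $J\otimes_\Gamma(L/JL)=J\otimes_\Lambda L\to L$ is $\Tor_1^\Lambda(\Gamma,L)$. It vanishes if and only if $\Ext^1_\Lambda(L,{\rm Z}(\Gamma^+))=0$. When it vanishes, the argument of (1) gives $\Ext^1_\Lambda(L,{\rm Z}(-))\cong\Ext^1_\Gamma(L/JL,-)$. This proves the first equality. Dually, the cokernel of $L\to\Hom_\Gamma(J,L^J)$ is $\Ext^1_\Lambda(\Gamma,L)$, and when it vanishes $\Ext^1_\Lambda({\rm Z}(-),L)\cong\Ext^1_\Gamma(-,L^J)$.
\end{proof}

\subsection{The weak Vop\v enka principle} Classes are definable with parameters, so statements about all classes are schemes. We write $\mathbf V$ for the universe and $\mathbf V_\gamma$ for its rank initial segments.

WVP says that the opposite of the ordered class of ordinals has no full embedding into the category of graphs. We use only the characterization below. Given a class $\mathbf A$, a cardinal $\kappa$ is {\it $\mathbf A$-strong} if for every ordinal $\gamma$ there is an elementary embedding $j:\mathbf V\to\mathbf M$ into a transitive class, with critical point $\kappa$, such that
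$$j(\kappa)>\gamma,\qquad \mathbf V_\gamma\subseteq\mathbf M,\qquad j(\mathbf A)\cap\mathbf V_\gamma=\mathbf A\cap\mathbf V_\gamma.$$
Here $j(\mathbf A)=\bigcup_\alpha j(\mathbf A\cap\mathbf V_\alpha)$. Such a $j$ fixes every element of $\mathbf V_\kappa$.

\begin{thm}\label{wilson} {\rm (T. M. Wilson [Wi]; see [BW] for the scheme)} \ {\rm WVP} holds if and only if for every class $\mathbf A$ there is an $\mathbf A$-strong cardinal.
\end{thm}

In particular, WVP holds in $\mathbf V_\delta$ when $\delta$ is a Woodin cardinal.

\subsection{Uniformization} Let $S\subseteq\lambda$ consist of ordinals of cofinality $\sigma$. A {\it ladder system} on $S$ is a family of strictly increasing cofinal maps $\eta_\delta:\sigma\to\delta$, for $\delta\in S$. It has {\it $\kappa$-uniformization} if for each family of maps $c_\delta:\sigma\to\kappa$ there is $h:\lambda\to\kappa$ such that, for each $\delta\in S$, one has $h(\eta_\delta(\nu))=c_\delta(\nu)$ for all sufficiently large $\nu<\sigma$.

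Let (U) be the conjunction of the following statements.

\vskip5pt

(U1) \ GCH holds, and there is no inaccessible cardinal.

\vskip5pt

(U2) \ Each regular uncountable $\sigma$ has a non-reflecting stationary subset $\Sigma$, consisting of ordinals of cofinality $\omega$, such that $\diamondsuit_\sigma(\Sigma)$ holds.

\vskip5pt

(U3) \ For each infinite cardinal $\mu$, some stationary subset of $\{\delta<\mu^+\mid\cf\delta=\cf\mu\}$ carries a ladder system which has $\kappa$-uniformization for $\kappa=\aleph_0$ and for all $\kappa<\mu$.

\begin{thm} {\rm (Eklof and Shelah [ES])} \ If {\rm ZFC} is consistent, then so is {\rm ZFC + (U)}.
\end{thm}

The model is the forcing extension constructed in [ES]; for the iterations which yield (U3), see also [Sh1] and [Sh2]. (Inaccessible cardinals can always be removed by cutting the universe at the least one.) We quote this consistency result without proof. All that is deduced from (U) is proved in Section 5.

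\section{\bf Completeness under the weak Vop\v enka principle}

\subsection{Main result}

\begin{thm}\label{wvp} Assume {\rm WVP}, and let $R$ be a ring. Then every cotorsion pair in $R\Mod$ is complete.
\end{thm}

We run the construction of [ET] backwards, as an inverse system of universal extensions. Dual constructions of this kind are studied in [Tr] and [Po]. The difficulty is that $\Ext^1(-,X)$ does not turn inverse limits into direct limits, so that the process has no evident reason to stop. The next lemma provides a reason.

\subsection{A splitting lemma} The device of applying an elementary embedding and then projecting back is the one used to derive WVP from strong cardinals in [Wi] and [BW]. For a continuous inverse system it produces a section.

\begin{lem}\label{split} Assume {\rm WVP}. Let $(E_\alpha,\ p_{\beta\alpha}:E_\beta\to E_\alpha)$ be a continuous inverse system of $R$-modules indexed by all ordinals. Then there is $\kappa$ such that $p_{\beta\kappa}$ is a split epimorphism for every $\beta\ge\kappa$.
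\end{lem}

\begin{proof} Let $\mathbf A$ be the class function $\alpha\mapsto(R,\,E_\alpha,\,(p_{\alpha\xi})_{\xi\le\alpha})$, and let $\kappa$ be $\mathbf A$-strong. Fix $\beta\ge\kappa$. Choose $\gamma>\beta$ such that the restriction of $\mathbf A$ to $\beta+1$ is contained in $\mathbf V_\gamma$, and take $j$ for this $\gamma$.

By elementarity, $j(\mathbf A)$ codes an inverse system $(E'_\alpha,\,p'_{\alpha\xi})$ of $j(R)$-modules, indexed by all ordinals. By the choice of $\gamma$ it agrees with the given system at all indices $\le\beta$, and $j(R)=R$. For $\alpha<\kappa$ we have
$$j(\mathbf A(\alpha))=j(\mathbf A)(\alpha)=\mathbf A(\alpha).$$
This set has rank less than $\gamma<j(\kappa)$, so $\mathbf A(\alpha)\in\mathbf V_\kappa$ by elementarity. Hence $j$ fixes every element of $R$, and every element of $E_\alpha$ for $\alpha<\kappa$.

It follows that $z\mapsto j(z)$ is an $R$-linear map $E_\kappa\to j(E_\kappa)=E'_{j(\kappa)}$. Since $\beta<j(\kappa)$, we get an $R$-linear map
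$$s:E_\kappa\longrightarrow E'_\beta=E_\beta,\qquad s(z)=p'_{j(\kappa),\beta}(j(z)).$$
For $\alpha<\kappa$ and $z\in E_\kappa$,
$$p_{\kappa\alpha}\,p_{\beta\kappa}\,s(z)=p'_{j(\kappa),\alpha}(j(z))=j(p_{\kappa\alpha}(z))=p_{\kappa\alpha}(z).$$
As $E_\kappa=\varprojlim_{\alpha<\kappa}E_\alpha$, this gives $p_{\beta\kappa}s={\rm Id}$.
\end{proof}

\subsection{Proof of Theorem \ref{wvp}} Let $(\cC,\cF)$ be a cotorsion pair and $L$ a module. We define a continuous inverse system by recursion, starting with $E_0=L$ and taking inverse limits at limit ordinals.

Given $E_\alpha$, let $\Omega$ be the kernel of the canonical map $R^{(E_\alpha)}\to E_\alpha$. Put $F_\alpha=\prod_{(X,h)}X$, where the product runs over the set of all pairs with $X\in\cF\cap\mathbf V_\alpha$ and $h\in\Hom_R(\Omega,X)$. Then $F_\alpha\in\cF$. Pushing out along the map $\Omega\to F_\alpha$ with components $h$, we get
$$\varepsilon_\alpha:\qquad 0\longrightarrow F_\alpha\longrightarrow E_{\alpha+1}\xrightarrow{\ p_{\alpha+1,\alpha}\ }E_\alpha\longrightarrow0.$$
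No choices are made, so the system is a definable class.

For $X\in\cF\cap\mathbf V_\alpha$, each element of $\Ext^1_R(E_\alpha,X)$ is the pushout of $\varepsilon_\alpha$ along a projection $F_\alpha\to X$. The pullback of $\varepsilon_\alpha$ along $p_{\alpha+1,\alpha}$ splits. Therefore
\begin{equation}\label{kill}
\Ext^1_R(p_{\alpha+1,\alpha},X)=0\qquad\text{for all }X\in\cF\cap\mathbf V_\alpha.
\end{equation}

Take $\kappa$ as in Lemma \ref{split}. Given $X\in\cF$, choose $\beta\ge\kappa$ with $X\in\mathbf V_\beta$. The map
$$\Ext^1_R(p_{\beta+1,\kappa},X):\ \Ext^1_R(E_\kappa,X)\longrightarrow\Ext^1_R(E_{\beta+1},X)$$
is injective because $p_{\beta+1,\kappa}$ splits, and it is zero by \eqref{kill}. Thus $E_\kappa\in{}^\perp\cF=\cC$.

The system is continuous with surjective successor maps, so $p_{\kappa0}:E_\kappa\to L$ is surjective. The modules $\Ker p_{\alpha0}$, $\alpha\le\kappa$, satisfy the hypotheses of Lemma \ref{known}(2). Hence $\Ker p_{\kappa0}\in\cF$, and $(\cC,\cF)$ is complete. \hfill $\square$

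\section{\bf Completeness in ZFC}

\subsection{Main result}

\begin{thm}\label{zfc} Let $\Lambda$ be any Morita ring, and let $(\cU,\cX)$ and $(\cV,\cY)$ be complete cotorsion pairs in $A\Mod$ and $B\Mod$.

\vskip5pt

$(1)$ \ Assume {\rm (T)}. If $M\otimes_A\cU\subseteq\cY$ or $N\otimes_B\cV\subseteq\cX$, then $\fC_1$ is complete.

\vskip5pt

$(2)$ \ Assume {\rm (E)}. If $\Hom_B(M,\cY)\subseteq\cU$ or $\Hom_A(N,\cX)\subseteq\cV$, then $\fC_3$ is complete.

\vskip5pt

$(3)$ \ Let the given pairs be generated by sets. Then the same is true of $\fC_1$ under {\rm (T)}, of $\fC_3$ under {\rm (E)}, and of $\fC_2$ and $\fC_4$ when $\phi=0=\psi$. In particular, these pairs are complete.
\end{thm}

For (1) and (2) we correct one component at a time; compare the lemma on intersections of cotorsion pairs recalled in [ZZ, Lemma 2.8]. In (3), the arguments for $\fC_1$ and $\fC_4$ are those of [ZCR, 5.1], and the one for $\fC_3$ is a standard use of Hill's lemma (cf.\ [Po]).

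\subsection{Proof of Theorem \ref{zfc}} (1) By symmetry assume $N\otimes_B\cV\subseteq\cX$. Given a $\Lambda$-module $L$, choose an exact sequence $0\to L_1\to X\to U\to0$ with $X\in\cX$ and $U\in\cU$. By (T) it stays exact under ${\rm T}_A$. Push the resulting sequence out along the counit ${\rm T}_AL_1\to L$, which is the identity on first components. This gives
$$0\to L\to L'\to{\rm T}_AU\to0,\qquad L'_1\cong X.$$
The same procedure, applied to the second component of $L'$, gives
$$0\to L'\to L''\to{\rm T}_BV\to0,\qquad V\in\cV,\quad L''_2\in\cY.$$
Now $L''_1$ is an extension of $N\otimes_BV\in\cX$ by $X$. Hence $L''\in\col\cX\cY$. By Lemma \ref{pairs}(1), $L''/L\in{}^\perp\col\cX\cY$.

\vskip5pt

(2) By symmetry assume $\Hom_B(M,\cY)\subseteq\cU$. Choose $0\to X\to U\to L_1\to0$ with $X\in\cX$ and $U\in\cU$. By (E) it stays exact under ${\rm H}_A$. Pulling back along $L\to{\rm H}_AL_1$ gives $0\to{\rm H}_AX\to L'\to L\to0$ with $L'_1\cong U$. In the same way we get $0\to{\rm H}_BY\to L''\to L'\to0$ with $Y\in\cY$ and $L''_2\in\cV$. Since $L''_1$ is an extension of $U$ by $\Hom_B(M,Y)$, we have $L''\in\col\cU\cV$. By Lemma \ref{pairs}(2), the kernel of $L''\to L$ lies in $\col\cU\cV^\perp$.

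\vskip5pt

(3) Let $\cX=\mathcal S_1^\perp$ and $\cY=\mathcal S_2^\perp$ for sets $\mathcal S_1,\mathcal S_2$. By Lemma \ref{pairs}, $\fC_1$ is generated by ${\rm T}_A\mathcal S_1\cup{\rm T}_B\mathcal S_2$, and $\fC_4$ by ${\rm Z}(\mathcal S_1\cup\mathcal S_2\cup\{\Gamma\})$.

For the other two pairs, take an infinite $\kappa\ge|\Lambda|$ as in Lemma \ref{known}(4), for the pair $(\cU\times\cV,\cX\times\cY)$ in $\Gamma\Mod$. By Eklof's lemma it suffices to filter each module of the left class by modules of that class of cardinality $\le\kappa$.

Let $L\in\col\cU\cV$, and let $\mathcal H$ be the family attached to $_\Gamma L$. Starting from any element, pass alternately to a member of $\mathcal H$ of cardinality $\le\kappa$ and to the $\Lambda$-submodule which it generates. After $\omega$ steps the union is a $\Lambda$-submodule in $\mathcal H$ of cardinality $\le\kappa$. Transfinite partial sums of such submodules form the required filtration.

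Let $L\in\Delta(\cU,\cV)$. Let $p:L\to C=L/JL$ be the projection, and $\mathcal H$ the family attached to $C$. Call a $\Lambda$-submodule $L'$ {\it good} if
$$p(L')\in\mathcal H,\qquad p(L')\text{ is pure in }C,\qquad L'\cap JL=JL'.$$
Then $0\to J\otimes_\Gamma p(L')\to L'\to p(L')\to0$ is exact. By the snake lemma, $L''/L'\in\Delta(\cU,\cV)$ for good $L'\subseteq L''$. The zero submodule and unions of chains of good submodules are good. So it suffices to enlarge a good $L'$ to a good $L''$ which contains a given element and has $|L''/L'|\le\kappa$.

Any $\Lambda$-submodule $D\supseteq L'$ with $|D/L'|\le\kappa$ lies in another one, $D'$, with $|D'/L'|\le\kappa$ and with any prescribed one of the following properties:
$$p(D')\in\mathcal H;\qquad p(D')/p(L')\text{ is pure in }C/p(L');\qquad D\cap JL\subseteq JD'.$$
For the last, note that $(D\cap JL)/JL'$ embeds in $D/L'$. Perform the three enlargements in turn, $\omega$ times. The union is good. \hfill $\square$

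\section{\bf Incompleteness}

\subsection{Main result} In this section we assume (U), and $k$ is a finite or countable field.

\begin{thm}\label{incomplete} There is a finite-dimensional Morita $k$-algebra $\Lambda$, with $M\otimes_AN=0=N\otimes_BM$ and with $M$ and $N$ projective on both sides, which has the following properties.

\vskip5pt

$(1)$ \ If $\cU=A\Mod$, then there is a complete hereditary cotorsion pair $(\cV,\cY)$ for which neither $\fC_1$ nor $\fC_2$ is complete.

\vskip5pt

$(2)$ \ If $\cX=A\Mod$, then there is a complete hereditary cotorsion pair $(\cV,\cY)$ for which neither $\fC_3$ nor $\fC_4$ is complete.
\end{thm}

The product of the two examples, over $\Lambda\times\Lambda$, makes all four pairs incomplete at once.

\subsection{Lemmas on $k[x]$-modules} Let $R=k[x]$. An $R$-module $W$ is {\it Whitehead} if $\Ext^1_R(W,R)=0$. Submodules of Whitehead modules are Whitehead, so Whitehead modules are torsion-free. The first lemma is a classical kind of counting argument, going back to S. U. Chase for abelian groups.

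\begin{lem}\label{functional} Let $W$ be an uncountable Whitehead module, and $W'$ a submodule with $|W'|<|W|$. Then there is an epimorphism $W/W'\to R$.
\end{lem}

\begin{proof} Otherwise $\Hom_R(W/W',R)=0$, and hence $|\Hom_R(W,R)|\le2^\nu$, where $\nu=|W'|+\aleph_0<|W|$. For each irreducible $q\in R$, the map $\Hom_R(W,R)\to\Hom_R(W/qW,R/qR)$ is onto. By GCH, $|W/qW|\le\nu$. So there is a pure submodule $W''$ of cardinality $\le\nu$ which maps onto every $W/qW$. Then $W/W''$ is torsion-free and divisible, that is, $W/W''\cong k(x)^{(|W|)}$. Consequently $\Hom_R(W'',R)$ maps onto $\Ext^1_R(k(x),R)^{|W|}$. But $\Ext^1_R(k(x),R)$ maps onto $\Ext^1_R(R[x^{-1}],R)\cong k[[x]]/R\ne0$. Thus $2^\nu\ge2^{|W|}$, contrary to GCH.
\end{proof}

Let $(r_\nu)$ be a family of elements of a free module $F$. A family $(c_\nu)$ in a module $Y$ is called {\it realizable} if some homomorphism $F\to Y$ sends each $r_\nu$ to $c_\nu$. If the $r_\nu$ are linearly independent, then $\Ext^1_R(F/\sum Rr_\nu,\,Y)=0$ if and only if all families in $Y$ are realizable.

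\begin{lem}\label{system} For each infinite regular $\sigma$ there are a free module $F_\sigma$ of rank $\sigma$ and linearly independent elements $r_\nu\in F_\sigma$, $\nu<\sigma$, such that

\vskip5pt

$(1)$ \ in any module, every family with fewer than $\sigma$ nonzero terms is realizable$;$

\vskip5pt

$(2)$ \ some family $(e_\nu)$ in $R$ is not realizable.
\end{lem}

\begin{proof} Linear independence follows from (1).

For $\sigma=\omega$, take a basis $(y_n)$ and $r_n=y_n-xy_{n+1}$. A finitely supported family $(c_n)$ is realized by $y_n\mapsto\sum_{m\ge n}x^{m-n}c_m$. The family $e_n=1$ is not realizable, since $y_0$ would be sent to $\sum_nx^n\notin R$.

For $\sigma>\omega$, take $\Sigma$ as in (U2) and any ladder system $(\zeta_\xi)_{\xi\in\Sigma}$. Let $F_\sigma$ be free on $z_\alpha$ $(\alpha<\sigma)$ and $y_{\xi,n}$ $(\xi\in\Sigma,\ n<\omega)$, and put
$$r_{\xi,n}=y_{\xi,n}-xy_{\xi,n+1}+z_{\zeta_\xi(n)}.$$
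There are $\sigma$ of these elements, so they can be reindexed by $\sigma$.

Suppose that $\tau<\sigma$ and $c_{\xi,n}=0$ for all $\xi>\tau$. As $\Sigma$ does not reflect, the ladders $\zeta_\xi$ with $\xi\le\tau$ have pairwise disjoint tails. (This is the usual induction on $\tau$. At a limit $\tau$, cut $\tau$ into intervals along a club missing $\Sigma$, and choose the tails inside these intervals. If $\tau\in\Sigma$, shorten each of them to avoid $\zeta_\tau$.) Put $\theta(z_{\zeta_\xi(n)})=c_{\xi,n}$ on these tails, and $\theta(z_\alpha)=0$ elsewhere. For each $\xi\in\Sigma$, the sequence $c_{\xi,n}-\theta(z_{\zeta_\xi(n)})$ is then finitely supported. So $\theta(y_{\xi,n})$ can be defined as for $\sigma=\omega$. This proves (1).

By $\diamondsuit_\sigma(\Sigma)$ there are maps $h_\xi:\xi\to R$, $\xi\in\Sigma$, such that each map $\sigma\to R$ extends one of them. Put $e_{\xi,n}=1+h_\xi(\zeta_\xi(n))$. If $\theta$ realizes this family, choose $\xi$ with $\theta(z_\alpha)=h_\xi(\alpha)$ for all $\alpha<\xi$. Then $\theta(y_{\xi,n}-xy_{\xi,n+1})=1$ for all $n$, which is impossible.
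\end{proof}

For an infinite cardinal $\mu$, put
$$\mathcal N_\mu=\{G\in R\Mod\ \mid\ |G|\le\mu^+,\ \text{and }\Ext^1_R(G,Y)=0\text{ whenever }|Y|<\max(\mu,\aleph_1)\}.$$
This class contains $R$ and consists of Whitehead modules. By (U1), every uncountable regular cardinal is a successor. So, for an uncountable cardinal $\tau$, we can define an infinite cardinal $m(\tau)$ by
$$m(\tau)=\tau\quad\text{if }\cf\tau=\omega,\qquad\qquad m(\tau)^+=\cf\tau\quad\text{if }\cf\tau>\omega.$$

The module $G$ below is the $k[x]$-version of the groups built on two ladder systems in [ES]. The guessing argument in Case II is Shelah's ``very weak diamond'', as presented there.

\begin{lem}\label{detect} Let $W$ be an uncountable Whitehead module and $\mu=m(|W|)$. Then $\Ext^1_R(G,W)\ne0$ for some $G\in\mathcal N_\mu$.
\end{lem}

\begin{proof} Put $\lambda=\mu^+$ and $\sigma=\cf\mu$, and let $(\eta_\delta)_{\delta\in S}$ be as in (U3). For $\delta\in S$, let $F^\delta$ be a copy of $F_\sigma$, with elements $r^\delta_\nu$. Put
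$$F=\bigoplus_{\alpha<\lambda}Ru_\alpha\oplus\bigoplus_{\delta\in S}F^\delta,\qquad w_{\delta,\nu}=r^\delta_\nu+u_{\eta_\delta(\nu)},\qquad G=F\Big/\sum_{\delta,\nu}Rw_{\delta,\nu},$$
where the $u_\alpha$ are free generators. The $w_{\delta,\nu}$ are linearly independent.

Let $|Y|<\max(\mu,\aleph_1)$, and let $(c_{\delta,\nu})$ be a family in $Y$. By (U3) we can choose values $\theta(u_\alpha)\in Y$ so that, for each $\delta$, the difference $c_{\delta,\nu}-\theta(u_{\eta_\delta(\nu)})$ vanishes for all large $\nu<\sigma$. By Lemma \ref{system}(1), these differences are realized on $F^\delta$. Thus $(c_{\delta,\nu})$ is realizable, and $G\in\mathcal N_\mu$. It remains to find a family in $W$ which is not realizable.

\vskip5pt

{\bf Case I:} \ $\cf|W|=\lambda$. Write $W$ as the union of an increasing chain $(W_\alpha)_{\alpha<\lambda}$ of submodules of smaller cardinality. For $\delta\in S$, Lemma \ref{functional} gives an epimorphism $\pi_\delta:W\to R$ which vanishes on $W_\delta$. Choose $c_{\delta,\nu}\in W$ with $\pi_\delta(c_{\delta,\nu})=e_\nu$. Suppose that $\theta:F\to W$ realizes this family. As $S$ is stationary, there is $\delta\in S$ with $\theta(u_\alpha)\in W_\delta$ for all $\alpha<\delta$. Then $\pi_\delta\theta(r^\delta_\nu)=e_\nu$ for all $\nu$, contradicting Lemma \ref{system}(2).

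\vskip5pt

{\bf Case II:} \ $|W|=\mu$ and $\sigma=\omega$. Now $w_{\delta,n}=y^\delta_n-xy^\delta_{n+1}+u_{\eta_\delta(n)}$. Let $I$ be the set of maps $\omega\to\omega$. By GCH we can list all maps $I\to W$ as $(t_\gamma)_{\gamma<\lambda}$. Write each $\delta\in S$ as a union $\bigcup_{l<\omega}b^\delta_l$ of sets of cardinality $<\mu$.

For $g\in I$ and $\delta\in S$, choose recursively pure submodules $W^{g,\delta}_0\subseteq W^{g,\delta}_1\subseteq\cdots$ of cardinality $<\mu$ with union $W$, and elements $c^g_{\delta,n}$, such that
$$\{t_\gamma(g)\mid\gamma\in b^\delta_{g(n)}\}\subseteq W^{g,\delta}_n,\qquad c^g_{\delta,n}\in W^{g,\delta}_{n+1}\setminus(W^{g,\delta}_n+xW).$$
This is possible because $W/W^{g,\delta}_n$ maps onto $R$, by Lemma \ref{functional}.

Suppose that for every $g$ the family $(c^g_{\delta,n})_{\delta,n}$ is realized by some $\theta^g$. For $\alpha<\lambda$, choose $h(\alpha)<\lambda$ with $t_{h(\alpha)}(g)=\theta^g(u_\alpha)$ for all $g$. Take $\delta\in S$ closed under $h$, and then take $g$ with $h(\eta_\delta(n))\in b^\delta_{g(n)}$ for all $n$. Write $W_n=W^{g,\delta}_n$, \ $v_n=\theta^g(y^\delta_n)$ and $d_n=\theta^g(u_{\eta_\delta(n)})$. Then $d_n\in W_n$, and
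$$xv_{n+1}=v_n+d_n-c^g_{\delta,n}\qquad(n<\omega).$$
Choose $l$ with $v_0\in W_l$. Since $W/W_l$ is torsion-free, the equations for $n<l$ give $v_1,\dots,v_l\in W_l$. The equation for $n=l$ now gives $c^g_{\delta,l}\in W_l+xW$, a contradiction.
\end{proof}

\subsection{Two cotorsion pairs over the Kronecker algebra} Let $K$ be the Kronecker algebra over $k$. It is hereditary, and its modules are the quadruples $Y=(Y_1,Y_2;a,b)$ with linear maps $a,b:Y_1\to Y_2$. Recall that $\Ext^1_K(Y,Y')$ is the cokernel of
\begin{equation}\label{quiver}
\begin{gathered}
\Hom_k(Y_1,Y'_1)\oplus\Hom_k(Y_2,Y'_2)\longrightarrow\Hom_k(Y_1,Y'_2)^2,\\
(u,v)\longmapsto(va-a'u,\ vb-b'u).
\end{gathered}
\end{equation}
For $Y_\infty=(k,k;0,1)$ this gives $\Ext^1_K(Y,Y_\infty)\cong\Hom_k(\Ker a,k)$.

Let $\iota:R\Mod\to K\Mod$ be the exact functor $G\mapsto(G,G;1,x)$. Its right adjoint is $\Hom_K(\iota R,-)$. For a $K$-module $Y$, put
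$$\overline Y=\Coker(b-xa:\ Y_1[x]\to Y_2[x])\in R\Mod.$$

\begin{lem}\label{kron} Let $Y$ be a $K$-module and $G$ an $R$-module.

\vskip5pt

$(1)$ \ If $\Ext^1_K(\iota R,Y)=0$, then $\Ext^1_K(\iota G,Y)\cong\Ext^1_R(G,\Hom_K(\iota R,Y))$.

\vskip5pt

$(2)$ \ If $a$ is injective, then $\Ext^1_K(Y,\iota G)\cong\Ext^1_R(\overline Y,G)$. In particular, $\Ext^1_K(\iota G',\iota G)\cong\Ext^1_R(G',G)$ for all $G'$.

\vskip5pt

$(3)$ \ If $a$ is injective, then $Y$ embeds in $\iota\overline Y$, and $\Ext^1_K(\iota G,Y)$ maps onto $\Ext^1_R(G,\overline Y)$.
\end{lem}

\begin{proof} (1) Take a free resolution $0\to F_1\to F_0\to G\to0$. As $\Ext^1_K(\iota F_0,Y)=0$, both sides are the cokernel of $\Hom_K(\iota F_0,Y)\to\Hom_K(\iota F_1,Y)$.

(2) The map $b-xa$ raises degrees by exactly one, so it is a free resolution of $\overline Y$. By \eqref{quiver}, both sides are the cokernel of the map $\Hom_k(Y_2,G)\to\Hom_k(Y_1,G)$, \ $v\mapsto vb-xva$. Also $\overline{\iota G'}\cong G'$.

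(3) By the same degree argument $Y_2$ embeds in $\overline Y$. Together with $a:Y_1\to Y_2\subseteq\overline Y$, this embeds $Y$ in $\iota\overline Y$. The cokernel is $C=(\overline Y/aY_1,\ \overline Y/Y_2;\ a',b')$, where $a'$ is the projection and $b'$ is multiplication by $x$.

The map $b'$ is clearly surjective. It is also injective: if $xv=y+(b-xa)(u_0+xu')$ in $Y_2[x]$, with $y\in Y_2$ and $u_0\in Y_1$, then $v=-au_0+(b-xa)u'$. The endomorphism $t=b'^{-1}a'$ of $C_1$ sends the class of $x^ny$ to that of $x^{n-1}y$ for $n\ge1$, and kills the class of $y$. So $t$ is surjective and locally nilpotent, and the $k[t]$-module $C_1$ is a direct sum of copies of $k(t)/k[t]_{(t)}$.

Hence $C\cong(C_1,C_1;t,1)$ is a quotient of $(D,D;t,1)\cong\iota D$, where $D$ is a vector space over $k(t)=k(x)$, with $x=t^{-1}$. The $R$-module $D$ is injective, so $\Ext^1_K(\iota G,\iota D)=0$ by (2). As $K$ is hereditary, $\Ext^1_K(\iota G,C)=0$. Therefore $\Ext^1_K(\iota G,Y)$ maps onto $\Ext^1_K(\iota G,\iota\overline Y)\cong\Ext^1_R(G,\overline Y)$.
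\end{proof}

The indices $1$ and $3$ below are chosen to fit the next subsection.

\begin{prop}\label{cores} There are complete cotorsion pairs $(\cC_1,\cF_1)$ and $(\cC_3,\cF_3)$ in $K\Mod$ such that no uncountable module in $\cC_1\cap\cF_1$ has the same cardinality as a module in $\cC_3\cap\cF_3$.
\end{prop}

\begin{proof} Write each infinite cardinal as $\aleph_{\gamma+n}$, with $\gamma$ zero or a limit ordinal and $n<\omega$. Put it in $I_1$ if $n\equiv0,1,2\pmod6$, and in $I_3$ otherwise. For $i=1,3$, define
$$\cF_i=\{\iota G\mid G\in\mathcal N_\mu\text{ for some }\mu\in I_i\}^\perp,\qquad\cC_i={}^\perp\cF_i.$$

{\bf Step 1.} \ The pair $(\cC_i,\cF_i)$ is complete.

Given a $K$-module $L$, choose a cardinal $\nu\ge|L|+\aleph_\omega$ with $\nu,\nu^+,\nu^{++}\notin I_i$. The modules in the classes $\mathcal N_\mu$ with $\mu\in I_i$ and $\mu<\nu$ have cardinality $\le\nu$. So they fall into at most $2^\nu=\nu^+$ isomorphism classes. Let $G_0$ be the direct sum of representatives. Then $|G_0|\le\nu^+$, and $R$ is a summand of $G_0$. By Lemma \ref{known}(1) and (3), $L$ embeds in a module $Y\in(\iota G_0)^\perp$ with $|Y|\le\nu^{++}$ and $Y/L\in\cC_i$.

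Every remaining $\mu\in I_i$ exceeds $\nu^{++}$, while
$$|\Hom_K(\iota R,Y)|\le(\nu^{++})^{\aleph_0}=\nu^{++}.$$
By Lemma \ref{kron}(1), $\Ext^1_K(\iota G,Y)=0$ for all $G\in\mathcal N_\mu$. Thus $Y\in\cF_i$.

\vskip5pt

{\bf Step 2.} \ If $Y\in\cC_i\cap\cF_i$ is uncountable, then $m(|Y|)\notin I_i$.

Both $Y_\infty$ and $\iota R$ lie in $\cF_i$, the latter by Lemma \ref{kron}(2). Since $Y\in\cC_i$, it follows that $a$ is injective, and then that $\overline Y$ is a Whitehead module. By Lemma \ref{kron}(3) we have $|\overline Y|=|Y|$. Since $Y\in\cF_i$, the same lemma gives $\Ext^1_R(\mathcal N_\mu,\overline Y)=0$ for all $\mu\in I_i$. Now apply Lemma \ref{detect}.

\vskip5pt

Every infinite cardinal lies in $I_1$ or in $I_3$, so Step 2 proves the assertion on cardinalities.
\end{proof}

\subsection{Proof of Theorem \ref{incomplete}} Let $\Pi=\left(\begin{smallmatrix}K&0\\ K&K\end{smallmatrix}\right)$, whose modules are the $K$-maps $s:P\to Q$. For a class $\mathcal D$ of $K$-modules, let $\Mor\mathcal D$ be the class of maps with $P,Q\in\mathcal D$. We view $\Pi$ as a Morita ring with one zero bimodule. By Theorem \ref{zfc},
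$$(\Mor\cC_i,\ (\Mor\cC_i)^\perp)\qquad\text{and}\qquad({}^\perp\Mor\cF_i,\ \Mor\cF_i)$$
are complete cotorsion pairs in $\Pi\Mod$, for $i=1,3$. They are hereditary, because $\cC_i$ is closed under submodules and $\cF_i$ under quotients. By \eqref{incl}:

\vskip5pt

(a) \ if $s\in(\Mor\cC_i)^\perp$, then $s$ is surjective and $P\in\cF_i$;

(b) \ if $s\in{}^\perp\Mor\cF_i$, then $s$ is injective and $Q\in\cC_i$.

\vskip5pt

\noindent In particular, injective $\Pi$-modules are surjective maps, and projective ones are injective maps.

As in [ZCR, Example 4.3], consider the bimodule $D=\Pi e_2\otimes_Ke_1\Pi$, where $e_1,e_2$ are the diagonal idempotents. It is projective on both sides, $D\otimes_\Pi D=0$, and
$$D\otimes_\Pi(P\to Q)=(0\to P),\qquad\Hom_\Pi(D,\,P\to Q)=(Q\to0).$$
For $i\in\mathbb Z/4$, let $\Pi_i$ be a copy of $\Pi$, and let $D_i$ be $D$ regarded as a $\Pi_{i+1}$-$\Pi_i$-bimodule. Define $\Lambda$ by
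$$A=\Pi_0\times\Pi_2,\qquad B=\Pi_1\times\Pi_3,\qquad M=D_0\oplus D_2,\qquad N=D_1\oplus D_3.$$
The bimodules have the stated properties, so (T) and (E) always hold. A $\Lambda$-module is a family of $K$-maps
$$Q_i\xleftarrow{\ s_i\ }P_i\xrightarrow{\ f_i\ }Q_{i+1}\qquad(i\in\mathbb Z/4).$$
It lies in $\Delta(\cU,\cV)$ if and only if the $f_i$ are injective and $(P_i\to\Coker f_{i-1})_i\in\cU\times\cV$. It lies in $\nabla(\cX,\cY)$ if and only if the $f_i$ are surjective and $(\Ker f_i\to Q_i)_i\in\cX\times\cY$.

Fix a $\Lambda$-module $L$ whose term $Q_0$ is uncountable and whose other seven terms are zero.

\vskip5pt

(1) Let $\cU=A\Mod$ and $\cV=\Mor\cC_1\times\Mor\cC_3$. Suppose that $\fC_1$ or $\fC_2$ is complete. By \eqref{incl}, ${}^\perp\col\cX\cY\subseteq\Delta(\cU,\cV)$ and $\Delta(\cU,\cV)^\perp\subseteq\col\cX\cY$. So in either case $L$ embeds in a module $F=(P_i,Q_i,s_i,f_i)$ with
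$$F\in\col\cX\cY,\qquad F/L\in\Delta(\cU,\cV).$$
By the first condition and (a), all $s_i$ are surjective, and $P_i\in\cF_i$ for $i=1,3$. By the second, all $f_i$ are injective, and $P_i\in\cC_i$ for $i=1,3$. Hence
$$|P_i|\le|Q_{i+1}|\le|P_{i+1}|\qquad(i\in\mathbb Z/4).$$
So all eight terms have the same cardinality, which is uncountable. The modules $P_1$ and $P_3$ now contradict Proposition \ref{cores}.

\vskip5pt

(2) Let $\cX=A\Mod$ and $\cY=\Mor\cF_1\times\Mor\cF_3$. Suppose that $\fC_3$ or $\fC_4$ is complete. By \eqref{incl}, $L$ embeds in a module $F=(P_i,Q_i,s_i,f_i)$ with
$$F\in\nabla(\cX,\cY),\qquad F/L\in\col\cU\cV.$$
By the first condition, all $f_i$ are surjective, and $Q_i\in\cF_i$ for $i=1,3$. By the second and (b), all $s_i$ are injective, and $Q_i\in\cC_i$ for $i=1,3$. Hence $|Q_{i+1}|\le|P_i|\le|Q_i|$ for all $i$. This time $Q_1$ and $Q_3$ contradict Proposition \ref{cores}. \hfill $\square$

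\subsection{Remark} We have not determined the exact set-theoretic strength of a positive answer to the completeness problem. In particular, we do not know whether it implies WVP, or whether it holds in the constructible universe.

\section{\bf Abelian model structures on Morita rings}

\subsection{Lifting Hovey triples} Let $(\cU',\cX,\cW_1)$ and $(\cV',\cY,\cW_2)$ be Hovey triples in $A\Mod$ and $B\Mod$. Put
$$\cU=\cU'\cap\cW_1,\quad\cX'=\cX\cap\cW_1,\quad\cV=\cV'\cap\cW_2,\quad\cY'=\cY\cap\cW_2,\quad\cW=\col{\cW_1}{\cW_2}.$$
The class $\cW$ is thick.

\begin{thm}\label{model} Let $\phi=0=\psi$. Suppose that the two given Hovey triples are cofibrantly generated, or that {\rm WVP} holds.

\vskip5pt

$(1)$ \ There is a Hovey triple of the form $(\mathcal Q,\ \col\cX\cY,\ \cW)$ in $\Lambda\Mod$ if and only if
$$\Tor_1^A(M,\cU')=0=\Tor_1^B(N,\cV'),\qquad M\otimes_A\cU\subseteq\cW_2,\qquad N\otimes_B\cV\subseteq\cW_1.$$

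$(2)$ \ There is a Hovey triple of the form $(\col{\cU'}{\cV'},\ \mathcal R,\ \cW)$ in $\Lambda\Mod$ if and only if
$$\Ext^1_A(N,\cX)=0=\Ext^1_B(M,\cY),\qquad\Hom_A(N,\cX')\subseteq\cW_2,\qquad\Hom_B(M,\cY')\subseteq\cW_1.$$

These triples are hereditary $($respectively, cofibrantly generated$)$ if the given ones are.
\end{thm}

\subsection{Proof of Theorem \ref{model}} (1) Suppose that the triple exists. Then $\col{\cX'}{\cY'}$ is the right class of a cotorsion pair, which gives the vanishing of Tor by Lemma \ref{pairs}(1). By the same lemma, ${\rm T}_A\cU$ and ${\rm T}_B\cV$ lie in ${}^\perp\col\cX\cY\subseteq\cW$. This gives the two inclusions.

Conversely, assume the conditions. Put $\mathcal Q={}^\perp\col{\cX'}{\cY'}$ and $\mathcal Q_0={}^\perp\col\cX\cY\subseteq\mathcal Q$. By Lemma \ref{pairs}(1), together with Theorem \ref{zfc}(3) or Theorem \ref{wvp}, both $(\mathcal Q,\col{\cX'}{\cY'})$ and $(\mathcal Q_0,\col\cX\cY)$ are complete cotorsion pairs. It remains to show $\mathcal Q_0=\mathcal Q\cap\cW$.

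Let $L\in\mathcal Q_0$. By \eqref{incl} there are $U\in\cU$, $V\in\cV$ and exact sequences
$$0\to N\otimes_BV\to L_1\to U\to0,\qquad0\to M\otimes_AU\to L_2\to V\to0.$$
Hence $L\in\cW$. Now let $L\in\mathcal Q\cap\cW$. Choose an exact sequence $0\to F\to Q\to L\to0$ with $Q\in\mathcal Q_0\subseteq\cW$ and $F\in\col\cX\cY$. Then $F\in\cW$, so $F\in\col{\cX'}{\cY'}$ and the sequence splits. Thus $L\in\mathcal Q_0$.

\vskip5pt

(2) If the triple exists, then $\col\cU\cV$ is the left class of a cotorsion pair, which gives the vanishing of Ext by Lemma \ref{pairs}(2). Moreover ${\rm H}_A\cX'$ and ${\rm H}_B\cY'$ lie in $\col{\cU'}{\cV'}^\perp\subseteq\cW$, which gives the inclusions.

Conversely, put $\mathcal R=\col\cU\cV^\perp$ and $\mathcal R_0=\col{\cU'}{\cV'}^\perp\subseteq\mathcal R$. As in (1), the two cotorsion pairs are complete. By \eqref{incl} and the assumed inclusions, $\mathcal R_0\subseteq\nabla(\cX',\cY')\subseteq\cW$. For $L\in\mathcal R\cap\cW$, choose an exact sequence $0\to L\to F\to C\to0$ with $F\in\mathcal R_0$ and $C\in\col{\cU'}{\cV'}$. Then $C\in\cW$, so $C\in\col\cU\cV$ and the sequence splits. Thus $\mathcal R_0=\mathcal R\cap\cW$.

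\vskip5pt

In each of the cotorsion pairs above, one class is defined componentwise. So heredity is inherited. Cofibrant generation is inherited by Theorem \ref{zfc}(3). \hfill $\square$

\subsection{Remark} Cofibrant generation or WVP was used only to get completeness. By Theorem \ref{zfc}, neither is needed in (1) if $\cX=\cW_1=A\Mod$, or in (2) if $\cU'=\cW_1=A\Mod$. These are the situations of [ZCR, 7.3]. In general the assumption cannot be omitted: take $\cW_1=A\Mod$ and $\cW_2=B\Mod$ in the examples of Theorem \ref{incomplete}.

The conditions of Theorem \ref{model} are strictly weaker than those of [ZCR, 7.1]. For instance, let $A$ and $B$ be quasi-Frobenius, with the triples in which all modules are fibrant and cofibrant and the projective modules are trivial. Then (1) applies whenever $M$ and $N$ are projective on both sides. In contrast, [ZCR, 7.1(1)] needs $M\otimes_AX$ to be projective for every $X$, which already fails for $A=B=M=k[t]/(t^2)$ and $N=0$.

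\begin{thebibliography}{CQY}

\bibitem[BW]{BW} J. Bagaria, T. M. Wilson, The weak Vop\v enka principle for definable classes of structures, J. Symb. Log. 88 (2023).

\bibitem[CQY]{CQY} P. Chen, Y. Qin, J. Yang, Cotorsion pairs in $\eta$-extensions with applications to $\theta$-extension rings and tensor rings, arXiv:2611.19449.

\bibitem[Co]{Co} S. Cox, Salce's problem on cotorsion pairs is undecidable, Bull. Lond. Math. Soc. 54 (2022); arXiv:2103.06687.

\bibitem[ES]{ES} P. C. Eklof, S. Shelah, On the existence of precovers, Illinois J. Math. 47 (2003), 173--188; preprint version: On Whitehead precovers, arXiv:math/0011228.

\bibitem[ET]{ET} P. C. Eklof, J. Trlifaj, How to make Ext vanish, Bull. London Math. Soc. 33 (2001), 41--51.

\bibitem[GT]{GT} R. G\"obel, J. Trlifaj, Approximations and endomorphism algebras of modules, 2nd ed., De Gruyter Exp. Math. 41, 2012.

\bibitem[Ho]{Ho} M. Hovey, Cotorsion pairs, model category structures, and representation theory, Math. Z. 241 (2002), 553--592.

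\bibitem[Hu]{Hu} D. Hu, Cotorsion pairs in extensions of abelian categories, arXiv:2506.17898.

\bibitem[LG]{LG} D. Liu, H. Gao, Higher cotorsion pairs on image-nilpotent $\eta$-extensions, arXiv:2609.39003.

\bibitem[Po]{Po} L. Positselski, An explicit self-dual construction of complete cotorsion pairs in the relative context, arXiv:2006.01778.

\bibitem[Sa]{Sa} L. Salce, Cotorsion theories for abelian groups, Symposia Math. 23 (1979), 11--32.

\bibitem[Sh1]{Sh1} S. Shelah, Not collapsing cardinals $\le\kappa$ in $(<\kappa)$-support iterations, Israel J. Math. 136 (2003).

\bibitem[Sh2]{Sh2} S. Shelah, Successor of singulars: combinatorics and not collapsing cardinals $\le\kappa$ in $(<\kappa)$-support iterations, Israel J. Math. 134 (2003).

\bibitem[Tr]{Tr} J. Trlifaj, Ext and inverse limits, Illinois J. Math. 47 (2003), 529--538.

\bibitem[Wi]{Wi} T. M. Wilson, The large cardinal strength of weak Vop\v enka's principle, J. Math. Log. 22 (2022); arXiv:1907.00284.

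\bibitem[YQ]{YQ} J. Yang, Y. Qin, Gluing of cotorsion pairs via recollements of abelian categories, arXiv:2603.06994.

\bibitem[ZZ]{ZZ} C. Zhang, P. Zhang, Exceptional model structures and the induced extriangulated categories, arXiv:2609.03524.

\bibitem[ZCR]{ZCR} P. Zhang, J. Cui, S. Rong, Cotorsion pairs and model structures on Morita rings, arXiv:2208.05684.

\end{thebibliography}

\end{document}
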